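\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\length}{length}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Contracting deformation spaces of $G$--trees by gluing along balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Clay and Guirardel--Levitt proved that an irreducible deformation space is contractible in the Hausdorff--Gromov topology if one of its trees has finitely generated vertex groups. We give a short proof. The contraction is obtained by gluing copies of a tree along balls. Distances in the glued tree are computed by finitely many nearest point projections, so continuity requires no analysis of folds.
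\end{abstract}

\maketitle

The study of $\mathrm{Out}(F_n)$ through its action on Outer space rests on Culler and Vogtmann's theorem that this space is contractible \cite{CV} (see \cite{V} for a streamlined version of their proof). Outer space is one of a family of spaces introduced by Forester \cite{F}, which also includes spaces of Grushko and JSJ decompositions. The aim of this note is to give a short proof of contractibility for this family.

Let $G$ be a finitely generated group. By a \emph{$G$--tree} we mean a metric simplicial tree with an isometric action of $G$ without inversions, taken up to equivariant isometry. A subgroup is \emph{elliptic} if it fixes a point. The \emph{unnormalized deformation space} $\X$ of a minimal cocompact $G$--tree $T$ consists of all minimal cocompact $G$--trees with the same elliptic subgroups as $T$. It carries the equivariant Hausdorff--Gromov topology. The \emph{deformation space} is the quotient $\D=\X/\R^+$ by rescaling. We reprove the following theorem of Clay \cite[Theorem 6.7]{C}, found independently by Guirardel and Levitt \cite[Theorem 6.1]{GL2}.

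\medskip
\noindent\textbf{Theorem \ref{th:D}.} \textsl{Let $G$ be a finitely generated group and $\D$ an irreducible deformation space of $G$--trees. If some tree in $\D$ has finitely generated vertex groups, then $\D$ is contractible.}
\medskip

Here is the plan. Fix $T\in\X$ with finitely generated vertex groups. Given $Y\in\X$, we choose an equivariant map $f$ from the vertices of $T$ to $Y$. We take one copy of $Y$ for each edge of $T$, and glue the copies belonging to the edges at a vertex $v$ along the ball of radius $t$ about $f(v)$. The result is a tree. For $t=\infty$ it is $Y$, and for $t=0$ its length function is obtained from that of $T$ by changing edge lengths. A geodesic crossing a row of copies is found by projecting to one ball after another. The map $f$ is built from projections as well. Thus all the continuity we need comes from one lemma, which says that projections pass to limits.

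Both earlier proofs follow Skora \cite{S}, who contracted Outer space by folding along a morphism. Their main difficulty is to show that the partly folded tree depends continuously on the morphism. Clay does this by counting fold points and comparing taut corner paths \cite[Section 4]{C}. Guirardel and Levitt, whose proof is the simplest we know of, construct optimal subdivisions of segments, verify the four point condition, and estimate the effect of a perturbation on a subdivision \cite[Sections 3.1 and 3.2]{GL1}. In the present proof Lemmas \ref{lm:tree}, \ref{lm:distance} and \ref{lm:proj} take the place of all of this, and neither spaces of morphisms nor reduced trees appear. Guirardel and Levitt also treat the weak topology and the closure of $\D$, which we do not consider.

The overall strategy is Skora's, and so is the path of trees (Remark \ref{rm:skora}). Our contribution is the description of this path by gluing and the resulting proof of continuity. We also borrow three smaller ideas: reading a base point off a pair of axes \cite[Section 6]{GL2}, projecting it to the fixed sets of vertex groups \cite{F,C}, and subdividing at distance $t$ from the vertices \cite[Section 3.3]{GL1}. On a line, repeated projection to a moving ball is the play operator of hysteresis theory \cite{KP}. The only results we quote are basic facts about actions on trees and Theorem \ref{th:axes}.

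\section{Preliminaries}\label{sc:pre}

The facts in this section can be found in \cite{CM}. For a closed subtree $A$ of a tree, $p_A$ denotes the nearest point projection to $A$. Any segment that starts at $x$ and meets $A$ passes through $p_A(x)$.

Let $Y$ be a $G$--tree and $g\in G$. The minimum $l_Y(g)$ of $d(x,gx)$ is attained on a closed subtree $A_g$. This is the fixed set of $g$ if $l_Y(g)=0$. Otherwise $g$ is \emph{hyperbolic} and $A_g$ is its axis. We abbreviate $p_{A_g}$ to $p_g$. For every $x\in Y$,
\begin{equation}\label{eq:proj}
p_g(x)\in[x,gx]\quad\text{and}\quad d(x,gx)=l_Y(g)+2d(x,p_g(x)).
\end{equation}
Applying this to $g$ and $g^2$ gives
\begin{equation}\label{eq:length}
l_Y(g)=\max\{0,\ d(x,g^2x)-d(x,gx)\}.
\end{equation}
If there is a hyperbolic element, the union of all axes is the unique minimal invariant subtree. It has the same length function and elliptic subgroups as $Y$. It is cocompact, since it is covered by the translates of the segments $[x,sx]$, where $x$ is one of its vertices and $s$ runs over a finite generating set of $G$.

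A minimal $G$--tree is \emph{irreducible} if and only if there are hyperbolic elements $a,b$ whose commutator is hyperbolic (see also \cite[Section 2]{GL2}). For the rest of the paper we fix an irreducible tree $T$ with finitely generated vertex groups, its unnormalized deformation space $\X$, and such a pair $a,b$. The elements $a$, $b$ and $[a,b]$ are then hyperbolic in every tree of $\X$. We write $V$ and $E$ for the sets of vertices and unoriented edges of $T$.

\section{Topology on deformation spaces}\label{sc:top}

A basic neighborhood $U(Y,K,P,\epsilon)$ of $Y\in\X$ is specified by a compact set $K\subseteq Y$, a finite set $P\subseteq G$ and $\epsilon>0$. A tree $Y'$ belongs to it if there are a compact set $L\subseteq Y'$ and a closed relation $R\subseteq K\times L$, projecting onto both factors, with the following two properties. If $xRx'$ and $yRy'$, then $|d(x,y)-d(x',y')|<\epsilon$. If $xRx'$, $g\in P$ and $gx\in K$, then $gx\,R\,gx'$.

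As in \cite{C} and \cite{GL2}, we use the standard description of this topology by length functions.

\begin{theorem}[Culler--Morgan \cite{CM}, Paulin \cite{P}]\label{th:axes}
On the space of minimal irreducible actions of a finitely generated group $G$ on $\R$--trees, with the equivariant Hausdorff--Gromov topology, the map $Y\mapsto l_Y\in\R^G$ is a homeomorphism onto its image.
\end{theorem}

So we regard $\X$ as a subspace of $\R^G$. It is metrizable because $G$ is countable, and we may test continuity on sequences.

\begin{lemma}\label{lm:lift}
Suppose $Y_n\to Y_\infty$ in $\X$ and $o_\infty\in Y_\infty$. There are points $o_n\in Y_n$ with $d(o_n,go_n)\to d(o_\infty,go_\infty)$ for all $g\in G$.
\end{lemma}

\begin{proof}
Exhaust $G$ by finite sets $1\in P_1\subseteq P_2\subseteq\cdots$ and let $K_k$ be the convex hull of $P_ko_\infty$. Choose $n_1<n_2<\cdots$ so that $Y_n\in U(Y_\infty,K_k,P_k,1/k)$ for $n\geq n_k$. For $n_k\leq n<n_{k+1}$, let $o_n$ be a point related to $o_\infty$. For $g\in P_k$ the point $go_n$ is related to $go_\infty$, so the two distances differ by less than $1/k$.
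\end{proof}

\section{Gluing trees}\label{sc:glue}

Let $Y\in\X$, let $f\colon V\to Y$ be equivariant, and let $t\in[0,\infty]$. For $v\in V$ put
\[
B_v=\{y\in Y \mid d(y,f(v))\leq t\}.
\]
Subdivide $Y$ so that the points $f(v)$ are vertices. There are only finitely many edge lengths, so for $t<\infty$ the distances between vertices take only finitely many values in $[0,t]$. Hence each edge contains only finitely many points at distance exactly $t$ from a vertex. Subdivide once more at all these points. Both subdivisions are $G$--invariant, and now every $B_v$ is a subcomplex of $Y$.

Say that a vertex $v$ \emph{separates} two edges of $T$ if their interiors lie in different components of $T\setminus\{v\}$. Define $Z=Z(f,t)$ to be the quotient of $E\times Y$ by
\[
(e,y)\sim(e',y)\quad\Longleftrightarrow\quad y\in B_v\text{ for every vertex $v$ separating $e$ and $e'$}.
\]
This is an equivalence relation, because a vertex that separates $e$ and $e''$ must separate $e'$ from one of them. Write $[e,y]$ for the class of $(e,y)$.

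The space $Z$ is a metric graph. It is the union of the \emph{sheets} $Z_e=\{[e,y]\mid y\in Y\}$, each of which is a copy of $Y$. The group acts by $g[e,y]=[ge,gy]$. For $v\in V$ set $\hat v=[e,f(v)]$, where $e$ is any edge at $v$. The choice of $e$ does not matter, since $f(v)\in B_v$. Thus we have equivariant maps
\begin{equation}\label{eq:maps}
V\longrightarrow Z\longrightarrow Y,\qquad v\mapsto\hat v,\qquad [e,y]\mapsto y.
\end{equation}

\begin{lemma}\label{lm:tree}
The graph $Z$ is a $G$--tree, and its minimal subtree $M(f,t)$ belongs to $\X$.
\end{lemma}

\begin{proof}
For a finite subtree $S\subseteq T$ made of at least one edge, let $Z_S$ be the union of the sheets of its edges. Suppose an edge $e$ meets $S$ in a single vertex $v$. Then $v$ separates $e$ from every edge of $S$, and no other vertex separates $e$ from an edge of $S$ at $v$. Therefore
\begin{equation}\label{eq:meet}
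Z_S\cap Z_e=\{[e,y]\mid y\in B_v\}.
\end{equation}
A union of two trees with nonempty connected intersection is a tree, so by induction every $Z_S$ is a tree. Every finite subgraph of $Z$ lies in some $Z_S$. Hence $Z$ is a tree.

The map $Z\to Y$ sends edges onto edges, so there are no inversions in $Z$. By \eqref{eq:maps}, a subgroup elliptic in $T$ is elliptic in $Z$, and a subgroup elliptic in $Z$ is elliptic in $Y$. As $T$ and $Y$ have the same elliptic subgroups, so does $Z$. By Section \ref{sc:pre}, its minimal subtree lies in $\X$.
\end{proof}

Each sheet is a subtree of $Z$, and hence an isometrically embedded copy of $Y$. The next lemma computes distances across sheets.

\begin{lemma}\label{lm:distance}
Let $v_0,\dots,v_m$ be the consecutive vertices of a segment in $T$. Define points of $Y$ by
\[
z_0=f(v_0),\qquad z_i=p_{B_{v_i}}(z_{i-1})\ \text{ for }0<i<m,\qquad z_m=f(v_m).
\]
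Then $d(\hat v_0,\hat v_m)=\sum_{i=1}^m d(z_{i-1},z_i)$.
\end{lemma}

\begin{proof}
We may assume $m\geq1$. Let $e_k=[v_{k-1},v_k]$. We show by induction that for $1\leq k\leq m$ and all $y\in Y$,
\begin{equation}\label{eq:induct}
d(\hat v_0,[e_k,y])=\sum_{i=1}^{k-1}d(z_{i-1},z_i)+d(z_{k-1},y).
\end{equation}
The lemma is the case $k=m$, $y=z_m$. For $k=1$ both points lie in the sheet $Z_{e_1}$, and \eqref{eq:induct} is clear.

Assume \eqref{eq:induct} for some $k<m$ and let $S=[v_0,v_k]$. By \eqref{eq:meet}, the trees $Z_S$ and $Z_{e_{k+1}}$ meet in a copy $C$ of $B_{v_k}$, which also lies in $Z_{e_k}$. By \eqref{eq:induct}, the point of $C$ nearest to $\hat v_0$ is $[e_k,z_k]=[e_{k+1},z_k]$. The segment from $\hat v_0$ to $[e_{k+1},y]$ lies in the tree $Z_S\cup Z_{e_{k+1}}$, so it meets $C$ and passes through this nearest point. Its length is therefore $d(\hat v_0,[e_k,z_k])+d(z_k,y)$, which is \eqref{eq:induct} for $k+1$.
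\end{proof}

\begin{lemma}\label{lm:ends}
We have $M(f,\infty)=Y$. The straight line segment in $\R^G$ from $M(f,0)$ to $T$ is contained in $\X$.
\end{lemma}

\begin{proof}
For $t=\infty$ all the sheets coincide, so $Z=Y$.

Let $t=0$, and for an edge $e=[u,v]$ put $\lambda(e)=d(f(u),f(v))$. In Lemma \ref{lm:distance} we now have $z_i=f(v_i)$, so $d(\hat v_0,\hat v_m)$ is the sum of $\lambda$ over the edges of $[v_0,v_m]$. If $g$ is hyperbolic and $v$ is a vertex on its axis in $T$, then \eqref{eq:length} gives
\[
l_{M(f,0)}(g)=\sum_{e\subseteq[v,gv]}\lambda(e).
\]
For $0<s\leq1$, assign to each edge $e$ of $T$ the positive length $(1-s)\lambda(e)+s\length(e)$. The resulting tree lies in $\X$ and has length function $(1-s)\,l_{M(f,0)}+s\,l_T$.
\end{proof}

\begin{remark}\label{rm:skora}
Extend $f$ linearly over the edges, and map $T$ to $Z$ by sending $x\in e$ to $[e,f(x)]$. Since balls are convex, two points $x,x'$ are identified exactly when $f(x)=f(x')$ and $f([x,x'])$ lies in the ball of radius $t$ about $f(x)$. This is Skora's folding relation in the form given in \cite[Section 3.1]{GL1}. We make no use of this observation.
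\end{remark}

\section{Continuity of gluing}\label{sc:cont}

Fix a convergent sequence $Y_n\to Y_\infty$ in $\X$. A \emph{section} $x$ is a choice of a point $x_n\in Y_n$ for every $n\in\mathbb{N}\cup\{\infty\}$. The group acts on sections term by term. We call a set $\F$ of sections \emph{coherent} if it is $G$--invariant and
\[
d(x_n,y_n)\to d(x_\infty,y_\infty)\qquad\text{for all }x,y\in\F.
\]
By Zorn's lemma, every coherent set is contained in a maximal one.

\begin{lemma}\label{lm:proj}
Let $\F$ be a maximal coherent set and let $x,y\in\F$. Then $\F$ contains:
\begin{enumerate}
\item[(i)] the section $p_g(x)=(p_g(x_n))_n$, for any $g\in G$;
\item[(ii)] the section whose $n$th term is the projection of $x_n$ to the ball of radius $t_n$ about $y_n$, whenever $t_n\to t_\infty$ in $[0,\infty]$.
\end{enumerate}
\end{lemma}

\begin{proof}
We claim that $\F$ contains every section $z$ such that $z_n\in[x_n,y_n]$ for all $n$ and $d(x_n,z_n)\to d(x_\infty,z_\infty)$. For such a section we also have $d(y_n,z_n)\to d(y_\infty,z_\infty)$. Given any section $w$, the point $z_n$ lies on $[x_n,w_n]$ or on $[y_n,w_n]$. Together with the triangle inequality this gives
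\begin{equation}\label{eq:max}
d(z_n,w_n)=\max\{d(x_n,w_n)-d(x_n,z_n),\ d(y_n,w_n)-d(y_n,z_n)\}.
\end{equation}
Hence $d(z_n,w_n)\to d(z_\infty,w_\infty)$ for all $w\in\F$. Taking $w=g^{-1}x$ and $w=g^{-1}y$, we see that the distances from $gz$ to $x$ and to $y$ converge to their values at $\infty$. So \eqref{eq:max} with $w=gz$ gives $d(z_n,gz_n)\to d(z_\infty,gz_\infty)$. Thus $\F\cup Gz$ is coherent, and $z\in\F$ by maximality.

The claim applies to both sections in the statement. In (i), the $n$th term lies on $[x_n,gx_n]$ at distance $\frac12(d(x_n,gx_n)-l_{Y_n}(g))$ from $x_n$, by \eqref{eq:proj}. In (ii), it lies on $[x_n,y_n]$ at distance $\max\{0,\,d(x_n,y_n)-t_n\}$ from $x_n$.
\end{proof}

\begin{proposition}\label{prop:cont}
Let $f_n\colon V\to Y_n$ be equivariant maps such that the sections $(f_n(v))_n$, $v\in V$, form a coherent set. If $t_n\to t_\infty$ in $[0,\infty]$, then $M(f_n,t_n)\to M(f_\infty,t_\infty)$.
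\end{proposition}

\begin{proof}
Enlarge the given set to a maximal coherent set $\F$. For any segment of $T$, the points $z_0,\dots,z_m$ of Lemma \ref{lm:distance} define sections, and these belong to $\F$ by Lemma \ref{lm:proj}(ii) and induction. So for all $u,v\in V$, the distance $d(\hat u,\hat v)$ in $Z(f_n,t_n)$ converges to the same distance in $Z(f_\infty,t_\infty)$. Applying \eqref{eq:length} at a point $\hat v$, we conclude that the length functions converge.
\end{proof}

\section{Choice of base point}\label{sc:base}

It remains to choose a map $f_Y\colon V\to Y$ for each $Y\in\X$ so that Proposition \ref{prop:cont} applies.

The axes $A_a$ and $A_b$ in $Y$ do not share a ray. Otherwise $a$ and $b$ would both act as translations far out on that ray, and $[a,b]$ would fix a point. So $J=p_a(A_b)$ is a compact segment of $A_a$, possibly a single point. Orient $A_a$ in the direction in which $a$ translates and let $j$ be the last point of $J$. The \emph{base point} of $Y$ is $y_*=p_b(j)$.

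For $x\in A_a$ we have $p_b(x)=p_b(p_J(x))$ and $d(x,A_b)=d(x,J)+d(J,A_b)$. Consider the condition
\begin{equation}\label{eq:out}
x\in A_a\quad\text{and}\quad d(x,A_b)>d(a^{-1}x,A_b).
\end{equation}
It holds for $x=aj$. Any point $x$ satisfying it lies beyond $j$, and so has $p_b(x)=y_*$.

Now choose a vertex $v$ in each orbit of $V$, and generators $s_1,\dots,s_k$ of its stabilizer $G_v$. This is the only place where the hypothesis on vertex groups is used. Set
\[
f_Y(v)=p_{s_k}\circ\cdots\circ p_{s_1}(y_*).
\]
The group $G_v$ fixes some point $q\in Y$. Each $p_{s_i}$ moves a point along the segment joining it to $q$. Hence $f_Y(v)$ lies between $p_{s_i}\circ\cdots\circ p_{s_1}(y_*)$ and $q$, both of which are fixed by $s_i$. Thus $G_v$ fixes $f_Y(v)$, and $f_Y$ extends to an equivariant map $V\to Y$.

\begin{proposition}\label{prop:base}
If $Y_n\to Y_\infty$ in $\X$, then the sections $(f_{Y_n}(v))_n$, $v\in V$, form a coherent set.
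\end{proposition}

\begin{proof}
Choose $o_\infty\in Y_\infty$ satisfying \eqref{eq:out}. By Lemma \ref{lm:lift} it extends to a section $o$ whose orbit is coherent. Let $\F$ be a maximal coherent set containing $o$, and put $x=p_a(o)$. Then $x_\infty=o_\infty$, and by Lemma \ref{lm:proj}(i) the sections $x$, $a^{-1}x$, $p_b(x)$ and $p_b(a^{-1}x)$ all belong to $\F$. Therefore both sides of the inequality in \eqref{eq:out} converge, and $x_n$ satisfies \eqref{eq:out} for large $n$.

It follows that $p_b(x_n)$ is the base point of $Y_n$ for $n=\infty$ and for all but finitely many $n\in\mathbb{N}$. Those finitely many terms do not affect limits, so by maximality the section of base points belongs to $\F$. By Lemma \ref{lm:proj}(i) and $G$--invariance, so does every section $(f_{Y_n}(v))_n$.
\end{proof}

\section{Contractibility of deformation spaces}\label{sc:contract}

\begin{theorem}\label{th:X}
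Let $G$ be a finitely generated group and $\X$ an irreducible unnormalized deformation space of $G$--trees. If some tree $T\in\X$ has finitely generated vertex groups, then $\X$ is contractible.
\end{theorem}

\begin{proof}
Define $H\colon\X\times[0,\infty]\to\X$ by $H(Y,t)=M(f_Y,t)$. It takes values in $\X$ by Lemma \ref{lm:tree}, and it is continuous by Propositions \ref{prop:cont} and \ref{prop:base}. By Lemma \ref{lm:ends}, $H(\cdot,\infty)$ is the identity, and the straight line homotopy in $\R^G$ from $H(\cdot,0)$ to the constant map at $T$ stays in $\X$.
\end{proof}

\begin{theorem}\label{th:D}
Let $G$ be a finitely generated group and $\D$ an irreducible deformation space of $G$--trees. If some tree in $\D$ has finitely generated vertex groups, then $\D$ is contractible.
\end{theorem}

\begin{proof}
The element $a$ is hyperbolic throughout $\X$, so $Y\mapsto l_Y(a)^{-1}Y$ is a continuous map $\X\to\X$ that is constant on rescaling classes. It induces a continuous right inverse of the quotient map $\X\to\D$. Thus $\D$ is a retract of $\X$, which is contractible by Theorem \ref{th:X}.
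\end{proof}

\end{document}
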